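\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\cH{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\U{\mathrm{U}}
\def\LM{\mathfrak{M}}
\def\bone{\boldsymbol{1}}
\DeclareMathOperator{\BD}{\mathsf{BD}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ent}{Ent}

\title{Optimal bounds in F{\o}lner's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of upper Banach density $\alpha>0$ in an amenable group. We determine the dimension needed for a Bohr neighborhood of the identity to lie in $AA\inv$ up to a set of relative density $\epsilon$. If the neighborhood may have any shape, the answer is $\Theta(\alpha^{-2}\epsilon\inv)$. If it must be an operator norm ball of radius at most $1$, the answer is a tower of twos of height $\log_2(1/\alpha)+\log^*(1/\epsilon)+O(1)$. A tower of height $\Omega(\log(1/\alpha))$ is needed as soon as the neighborhood is closed under conjugation. For small $\epsilon$ our exceptional sets have density $0$, so each upper bound contains Conant's version of F{\o}lner's Theorem. We also obtain a tower-type lower bound for arithmetic regularity of stable functions.
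\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete amenable group, and let $\LM(G)$ be the set of left-invariant finitely additive probability measures defined on all subsets of $G$. The \emph{upper Banach density} of $A\seq G$ is
\[
\BD(A)=\sup\{\mu(A):\mu\in\LM(G)\}.
\]
The supremum is attained, by compactness, and it equals $|A|/|G|$ when $G$ is finite.

A \emph{Bohr$_0$ set of dimension $n$} is a set $\tau\inv(U)$, where $\tau\colon G\to\U(n)$ is a unitary representation and $U\seq \U(n)$ is an open set containing the identity $I$. The most familiar examples are the sets
\[
B(\tau,\delta)=\{g\in G:\|\tau(g)-I\|<\delta\}
\]
defined by the operator norm. We call these \emph{$(\delta,n)$-Bohr neighborhoods}, and call $\delta$ the \emph{radius}. They are closed under conjugation.

F{\o}lner \cite{Fol1,Fol2} proved that if $G$ is abelian and $\BD(A)>0$, then some Bohr$_0$ set $B$ satisfies $\BD(B\backslash AA\inv)=0$. A version for countable amenable groups is due to Beiglb\"ock, Bergelson, and Fish \cite{BBF}, and Conant \cite[Theorem 1.1]{Con} proved the statement for all amenable groups (see also Banakh \cite[Theorem 4.14]{Ban}). By work of K\v{r}\'{\i}\v{z} \cite{Kriz}, the exceptional set cannot be removed.

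These theorems do not say how large $B$ is, or how many dimensions are needed to define it. We prove two versions that do. Each contains the main theorem of \cite{Con}, and each has an optimal bound on the dimension.

\begin{theorem}\label{thm:poly}
Let $G$ be an amenable group and suppose $A\seq G$ has $\BD(A)=\alpha>0$. For every $n\geq 1$ there is a Bohr$_0$ set $B_n$ of dimension $n$ such that $\BD(B_n)\geq\alpha/20$ and
\[
\BD(B_n\backslash AA\inv)\leq \frac{20}{\alpha^2n}\BD(B_n).
\]
Moreover, $\BD(B_n\backslash AA\inv)=0$ for all sufficiently large $n$.
\end{theorem}

The sets $B_n$ need not be closed under conjugation. To state the result for Bohr neighborhoods, let $\tow(h)=1$ for integers $h\leq 0$ and $\tow(h+1)=2^{\tow(h)}$ for $h\geq0$. Let $\log^*x$ be the least $h\geq 0$ with $\tow(h)\geq x$. Logarithms are to base $2$ unless a base is shown.

\begin{theorem}\label{thm:tower}
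Let $G$ be an amenable group, suppose $A\seq G$ has $\BD(A)=\alpha>0$, and set $L=\lceil\log(1/\alpha)\rceil$. For every $0<\epsilon<1$ there is a $(\delta,n)$-Bohr neighborhood $B_\epsilon$, with
\[
\frac1{L+2}\leq\delta\leq\frac12\qquad\text{and}\qquad n\leq\tow\big(L+\log^*(1/\epsilon)+3\big),
\]
such that $\BD(B_\epsilon\backslash AA\inv)\leq\epsilon\BD(B_\epsilon)$. Moreover, $\BD(B_\epsilon\backslash AA\inv)=0$ for all sufficiently small $\epsilon$.
\end{theorem}

The gap between these two bounds is real, and it is caused by conjugation invariance.

\begin{theorem}\label{thm:lower}
Fix $0<\alpha\leq\frac14$ and $0<\epsilon<\frac1{12}$. For each statement below there are a finite group $G$ and a set $A\seq G$, with $|A|\geq\alpha|G|$, such that the statement holds for every Bohr$_0$ set $B$ of dimension $n$ satisfying $|B\backslash AA\inv|\leq\epsilon|B|$.
\begin{enumerate}[$(a)$]
\item $n\geq 1/(50\alpha^2\epsilon)$.
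\item If $B$ is a $(\delta,n)$-Bohr neighborhood with $\delta\leq1$, then
\[
n\geq\tow\big(\lfloor\log(1/\alpha)\rfloor+\log^*(1/\epsilon)-5\big).
\]
\item If $B$ is closed under conjugation, then $n\geq\tow\big(\lfloor\log_{36}(1/(4\alpha))\rfloor\big)$.
\end{enumerate}
In $(c)$ the group $G$ can be taken to be solvable.
\end{theorem}

Thus Theorem \ref{thm:poly} is sharp up to a constant factor, simultaneously in $\alpha$ and $\epsilon$, and the heights of the towers in Theorems \ref{thm:tower} and \ref{thm:lower}$(b)$ differ by at most $9$. Part $(c)$ shows that a tower is still needed if one allows a larger radius, or any other bi-invariant metric on $\U(n)$. Letting $\epsilon\to0$ in $(a)$ shows that the dimension needed for an exceptional set of density $0$ cannot be bounded in terms of $\alpha$.

The closest earlier work is that of Conant and Pillay \cite{CP}. They show that a convolution, such as $g\mapsto\mu(A\cap gA)$, is nearly constant on most of each translate of a Bohr neighborhood of bounded complexity \cite[Corollary 1.3]{CP}. They use this to reprove the Bogolyubov Lemma for amenable groups of Conant, Hrushovski, and Pillay \cite{CHP}. Their bounds come from ultraproducts and are ineffective. What is new in Theorem \ref{thm:tower} is therefore the size of the bound, and not the existence of some bound.

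Effective results were known for longer products and for abelian groups. Bj\"orklund and Griesmer \cite{BG} find a translate of a Bohr neighborhood inside $AAA\inv$, in any amenable group, using polynomially many irreducible representations. In finite abelian groups, $A+A$ contains most of a translate of a Bohr neighborhood of dimension polylogarithmic in $1/\alpha$. This follows from work of Sanders \cite{San}, and Fei \cite[Corollary 1.10]{Fei} recently obtained dimension $O_\epsilon(\log^3(2/\alpha))$ (see also \cite{HKL}). We do not improve these abelian bounds. Theorem \ref{thm:lower} shows that nothing like them holds for $AA\inv$ in general groups. The only previous lower bounds we know in this setting come from alternating groups and are polynomial in the dimension (see \cite{ConTrip}).

Our upper bounds come from truncating a positive definite function along the spectrum of a compact operator. This operator is familiar from the theory of weak mixing, and the $L^2$ estimate it gives is a form of the one used by Gowers \cite{GowQR} for quasirandom groups. Positive definite functions are also used in \cite{BG}, and in qualitative work of Griesmer announced in \cite[Section 4.5]{Con}. To get the exact height in Theorem \ref{thm:tower}, we replace the usual energy increment by a choice of the \emph{last} scale at which the energy is large. The lower bounds use iterated semidirect products, with one obstruction placed in each layer. This scheme is in the spirit of the lower bounds for regularity lemmas in \cite{GowTow,Green}. The set used for part $(a)$ is a variant of a construction of Kedlaya \cite{Ked}. Part $(c)$ borrows from the expander constructions of Alon, Lubotzky, and Wigderson \cite{ALW} and of Meshulam and Wigderson \cite{MW}.

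Section \ref{sec:prelim} collects the tools we need. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:disc} gives consequences for conjugacy classes, stable functions, and popular differences.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be an amenable group. Each $\nu\in\LM(G)$ determines a left-invariant integral of bounded functions on $G$. We call $\varphi\colon G\to\mathbb{R}$ \emph{positive definite} if $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ for an orthogonal representation $\pi$ of $G$ on a real Hilbert space $\cH$ and some $\xi\in\cH$. We begin with the mean ergodic theorem.

\begin{fact}\label{fact:mean}
Let $\pi$ be an orthogonal representation of $G$ on $\cH$, and let $P$ be the orthogonal projection onto the fixed vectors. Then for all $\nu\in\LM(G)$ and $\xi,\zeta\in\cH$,
\[
\int\langle\pi(g)\xi,\zeta\rangle\,d\nu(g)=\langle P\xi,\zeta\rangle.
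\]
In particular, a positive definite function has nonnegative integral.
\end{fact}
\begin{proof}
The left side is a bounded linear functional of $\zeta$, so it equals $\langle\xi',\zeta\rangle$ for some $\xi'\in\cH$. Left invariance of $\nu$ implies that $\xi'$ is fixed. If $\zeta$ is fixed then $\langle\xi',\zeta\rangle=\langle\xi,\zeta\rangle$. Hence $\xi'=P\xi$.
\end{proof}

The next lemma approximates a positive definite function by one of dimension $n$. The approximation does not depend on the invariant measure, and this is why our results hold for upper Banach density.

\begin{lemma}\label{lem:trunc}
Let $\varphi$ be a positive definite function on $G$. There are positive definite functions $\varphi_0=0,\varphi_1,\varphi_2,\ldots$ such that, writing $E_n=\varphi_n(1)$, we have $E_0\leq E_1\leq\cdots\leq\varphi(1)$ and the following hold for all $n\geq1$.
\begin{enumerate}[$(a)$]
\item There are $\tau_n\colon G\to\U(n)$ and $v_n\in\C^n$ with $\varphi_n(g)=\langle\tau_n(g)v_n,v_n\rangle$. Moreover, $\varphi_n\geq(1-\delta^2/2)E_n$ on $B(\tau_n,\delta)$ for any $\delta>0$.
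\item If $m\geq n$, then $|\varphi_m-\varphi_n|\leq E_m-E_n$ everywhere on $G$.
\item For every $\nu\in\LM(G)$,
\[
\int(\varphi-\varphi_n)^2\,d\nu\leq\Delta_n:=\sum_{k>n}\frac{E_k(E_k-E_{k-1})}{k}\leq\frac{\varphi(1)^2}{n}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ with $\xi\in\cH$. The group $G$ acts by conjugation on the Hilbert space of Hilbert--Schmidt operators on $\cH$. Let $Q$ be the projection of the operator $\zeta\mapsto\langle\zeta,\xi\rangle\xi$ onto the fixed vectors of this action. Then $Q$ is compact and commutes with $\pi(G)$. By Fact \ref{fact:mean}, for every $\nu\in\LM(G)$ and $\zeta,\zeta'\in\cH$,
\begin{equation}\label{eq:Q}
\langle Q\zeta,\zeta'\rangle=\int\langle\pi(g)\xi,\zeta\rangle\langle\pi(g)\xi,\zeta'\rangle\,d\nu(g).
\end{equation}
So $Q$ is self-adjoint and positive semidefinite. For each eigenvalue $\theta>0$, the eigenspace $W_\theta$ is finite dimensional and $G$-invariant. Let $P_\theta$ be the projection onto $W_\theta$, which commutes with $\pi(G)$. Summing \eqref{eq:Q} with $\zeta=\zeta'$ over an orthonormal basis of $W_\theta$ gives
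\begin{equation}\label{eq:mass}
\theta\dim W_\theta=\int\|P_\theta\pi(g)\xi\|^2\,d\nu(g)=\|P_\theta\xi\|^2.
\end{equation}

Set $N(\theta)=\sum_{\theta'\geq\theta}\dim W_{\theta'}$, and let $\cH_n$ be the sum of the spaces $W_\theta$ with $N(\theta)\leq n$. This is an invariant subspace of dimension at most $n$. Let $\xi_n$ be the projection of $\xi$ onto $\cH_n$, and define $\varphi_n(g)=\langle\pi(g)\xi_n,\xi_n\rangle$. The numbers $E_n=\|\xi_n\|^2$ are nondecreasing and at most $\|\xi\|^2=\varphi(1)$.

For $(a)$, complexify $\cH_n$, add trivial representations to reach dimension $n$, and take $v_n=\xi_n$. The inequality follows from $\varphi_n(g)=E_n-\frac12\|\tau_n(g)v_n-v_n\|^2$. For $(b)$, we have $(\varphi_m-\varphi_n)(g)=\langle\pi(g)(\xi_m-\xi_n),\xi_m-\xi_n\rangle$ and $\|\xi_m-\xi_n\|^2=E_m-E_n$.

For $(c)$, we have $(\varphi-\varphi_n)(g)=\langle\pi(g)\xi,\xi-\xi_n\rangle$. So \eqref{eq:Q} gives
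\[
\int(\varphi-\varphi_n)^2\,d\nu=\langle Q(\xi-\xi_n),\xi-\xi_n\rangle=\sum_{\theta:\,N(\theta)>n}\theta\|P_\theta\xi\|^2.
\]
Distinct eigenvalues have distinct values of $N$. If $k=N(\theta)$, then $\|P_\theta\xi\|^2=E_k-E_{k-1}$, and \eqref{eq:mass} gives $k\theta\leq\sum_{\theta'\geq\theta}\theta'\dim W_{\theta'}=E_k$. So the sum is at most $\Delta_n$. The last inequality in $(c)$ follows by telescoping.
\end{proof}

We also need the usual volume bound for Bohr neighborhoods.

\begin{fact}\label{fact:size}
If $B$ is a $(\delta,n)$-Bohr neighborhood in $G$, then $\BD(B)\geq(1+2/\delta)^{-2n^2}$.
\end{fact}
\begin{proof}
Let $B=B(\tau,\delta)$. The set $\tau(G)$ lies in the unit ball of a real normed space of dimension $2n^2$. By comparing volumes, a subset of this ball whose points are at mutual distance at least $\delta$ has size at most $(1+2/\delta)^{2n^2}$. If $\{\tau(g_i)\}$ is a maximal such subset of $\tau(G)$, then the translates $g_iB$ cover $G$.
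\end{proof}

The remaining preliminaries concern finite groups. We write $T\wr H=T^H\rtimes H$ for the regular wreath product, and call $T^H$ its \emph{base}. The following are standard.

\begin{fact}\label{fact:groups}
\begin{enumerate}[$(a)$]
\item If $T$ is a nonabelian finite simple group and $H$ is finite, then the base is a minimal normal subgroup of $T\wr H$. So a representation of $T\wr H$ is either trivial or faithful on the base.
\item For $p$ prime, a faithful complex representation of $(\Z/p\Z)^r$ has dimension at least $r$.
\end{enumerate}
\end{fact}

The next lemma lets us prescribe obstructions inside several subgroups at once.

\begin{lemma}\label{lem:patch}
Let $H_1,\ldots,H_k$ be subgroups of a finite group $G$, and let $C_i\seq H_i$. Then there is $A\seq G$ such that $|A|/|G|\geq\prod_i|C_i|/|H_i|$ and $AA\inv\cap H_i\seq C_iC_i\inv$ for all $i$.
\end{lemma}
\begin{proof}
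Let $Y_i$ be a set of representatives for the right cosets of $H_i$, and put $A_i=C_iY_i$. Then $|A_i|/|G|=|C_i|/|H_i|$. If $c,c'\in C_i$ and $y,y'\in Y_i$, then $(cy)(c'y')\inv\in H_i$ only if $y=y'$. Hence $A_iA_i\inv\cap H_i=C_iC_i\inv$. For independent uniform $g_i\in G$, the set $A=\bigcap_iA_ig_i$ has expected density $\prod_i|C_i|/|H_i|$, and $AA\inv\seq A_iA_i\inv$ for all $i$.
\end{proof}

Finally, we need a variant of the observation from \cite{ALW} that two random orbits in an irreducible module generate an expander. The counting argument is known from the theory of group codes (see \cite{BM}).

\begin{lemma}\label{lem:code}
Let $p\in\{2,3\}$, let $H$ be a finite group, and let $V$ be an irreducible $\F_pH$-module. There is a linear map $\chi\colon V\to\F_p^2$ such that, for every nonzero $v\in V$, we have $\chi(hv)\neq0$ for more than $|H|/6$ elements $h\in H$.
\end{lemma}
\begin{proof}
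Let $d=\dim V$ and fix $v\neq0$. Let $\mathcal{B}$ be the set of linear maps that fail the condition for $v$. There are $p^{2d}$ linear maps and fewer than $p^d$ choices of $v$, so it suffices to show $|\mathcal{B}|\leq p^d$.

Let $X$ be a uniformly random element of $\mathcal{B}$. By irreducibility, there are $h_1,\ldots,h_d\in H$ such that $h_1v,\ldots,h_dv$ is a basis. For each $h\in H$, the values $X(hh_jv)$ determine $X$. So $\log|\mathcal{B}|\leq\sum_j\Ent(X(hh_jv))$, where $\Ent$ denotes Shannon entropy. Averaging over $h$ and using concavity of entropy, we get $\log|\mathcal{B}|\leq d\Ent(Y)$, where $Y=X(\boldsymbol{h}v)$ and $\boldsymbol{h}$ is uniform on $H$ and independent of $X$. Now $Y$ takes values in $\F_p^2$ and is nonzero with probability at most $\frac16$. Therefore
\[
\Ent(Y)\leq\tfrac16\log6+\tfrac56\log\tfrac65+\tfrac16\log(p^2-1).
\]
This is less than $0.92$ if $p=2$ and less than $1.16$ if $p=3$. In both cases it is less than $\log p$.
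\end{proof}

\section{Proof of Theorems \ref{thm:poly} and \ref{thm:tower}}\label{sec:upper}

Fix an amenable group $G$ and a set $A\seq G$ with $\BD(A)=\alpha>0$. Choose $\mu\in\LM(G)$ with $\mu(A)=\alpha$. There are three steps.\medskip

\noindent\textbf{Step 1.} We first give a criterion for a set to be almost contained in $AA\inv$.

Let $\cH$ be the real Hilbert space obtained from the bounded functions on $G$ with the form $\int ff'\,d\mu$, by factoring out null vectors and completing. Let $G$ act by left translation. The vector $\alpha\inv\bone_A-1$ gives the positive definite function
\[
\varphi(g)=\alpha^{-2}\mu(A\cap gA)-1.
\]
We will use only the following two properties of $\varphi$:
\begin{equation}\label{eq:two}
1+\varphi(1)\leq1/\alpha,\qquad\text{and}\qquad 1+\varphi(g)\leq0\ \text{ whenever }g\notin AA\inv.
\end{equation}
Apply Lemma \ref{lem:trunc} to $\varphi$ and keep its notation. Set $\psi_n=1+\varphi_n$, $M_n=1+E_n$, and $E_\infty=\lim_nE_n$. Then $\psi_n\leq M_n$ and $1\leq M_n\leq1/\alpha$. Also $\Delta_n\leq1/(\alpha^2n)$.

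\begin{claim}\label{cl:cheb}
Suppose $X\seq G$ and $\psi_n\geq c>0$ on $X$. Then $\BD(X\backslash AA\inv)\leq\Delta_n/c^2$. If $c>E_\infty-E_n$, then $\BD(X\backslash AA\inv)=0$.
\end{claim}
\begin{proof}
By \eqref{eq:two}, we have $\varphi_n-\varphi\geq c$ on $X\backslash AA\inv$. So Lemma \ref{lem:trunc}$(c)$ gives $c^2\nu(X\backslash AA\inv)\leq\Delta_n$ for every $\nu\in\LM(G)$. This is the first assertion.

Suppose that $c':=c-(E_\infty-E_n)$ is positive. By Lemma \ref{lem:trunc}$(b)$, we have $\psi_m\geq c'$ on $X$ for all $m\geq n$. So $\BD(X\backslash AA\inv)\leq\Delta_m/(c')^2$, which tends to $0$ as $m\to\infty$.
\end{proof}

\noindent\textbf{Step 2.} We now prove Theorem \ref{thm:poly}, taking $B_n$ to be a level set of $\psi_n$.

Fix $n\geq1$. Write $M=M_n$ and $F(t)=\mu(\{g:\psi_n(g)>t\})$.

\begin{claim}\label{cl:level}
There is $t\in[\frac14,\frac M2]$ such that $F(t)\geq\frac1{20}(t^{-2}+M\inv)$.
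\end{claim}
\begin{proof}
By Fact \ref{fact:mean}, $\int\psi_n\,d\mu\geq1$. Since $\psi_n\leq M$ and $F$ is nonincreasing,
\[
1\leq\int\max(\psi_n,0)\,d\mu=\int_0^MF(t)\,dt\leq2\int_0^{M/2}F(t)\,dt.
\]
If the claim failed, the last integral would be at most $\frac14+\frac1{20}(4+\frac12)<\frac12$.
\end{proof}

Fix such a $t$ and let $B_n=\{g:\psi_n(g)>t\}$. This is the preimage under $\tau_n$ of the open set $\{u\in\U(n):1+\operatorname{Re}\langle uv_n,v_n\rangle>t\}$, which contains $I$ because $M>t$. So $B_n$ is a Bohr$_0$ set of dimension $n$. (It even contains $B(\tau_n,1)$, since $1+E_n/2>M/2$.) We have $\BD(B_n)\geq F(t)\geq\alpha/20$, and Claims \ref{cl:cheb} and \ref{cl:level} give
\[
\BD(B_n\backslash AA\inv)\leq\frac{1}{t^2\alpha^2n}\leq\frac{20F(t)}{\alpha^2n}\leq\frac{20}{\alpha^2n}\BD(B_n).
\]
If $n$ is large enough that $E_\infty-E_n<\frac14$, then $\BD(B_n\backslash AA\inv)=0$ by Claim \ref{cl:cheb}. This proves Theorem \ref{thm:poly}.\medskip

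\noindent\textbf{Step 3.} Finally we prove Theorem \ref{thm:tower}. A Bohr neighborhood of dimension $n$ can have density exponentially small in $n$, so the error $\Delta_n$ is now too large. We instead define the neighborhood at one scale and estimate the error at the next. Recall that $L=\lceil\log(1/\alpha)\rceil$.

\begin{proposition}\label{prop:scales}
Let $n_0,n_1,\ldots$ be positive integers with $n_{j+1}\geq8n_j$ for all $j$. Then there is $0\leq\ell\leq L$ such that the Bohr neighborhood $B=B(\tau_{n_\ell},\frac1{\ell+2})$ satisfies
\[
\BD(B\backslash AA\inv)\leq\frac{64(\ell+2)^4}{n_{\ell+1}}.
\]
If $E_\infty-E_{n_0}<\frac78$, then $\BD(B\backslash AA\inv)=0$.
\end{proposition}
\begin{proof}
Put $a_j=2^{j-1}(j+2)/(j+1)$. Then $a_0=1$, and for all $j\geq0$,
\[
2^{j-1}<a_j\leq2^j\qquad\text{and}\qquad a_{j+1}=2\big(1-(j+2)^{-2}\big)a_j.
\]
The inequality $M_{n_j}\geq a_j$ holds for $j=0$. It implies $2^{j-1}<1/\alpha$, and so it fails for $j>L$. Let $\ell$ be the largest $j$ for which it holds. Set $\delta=1/(\ell+2)$ and $B=B(\tau_{n_\ell},\delta)$.

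Let $g\in B$. By Lemma \ref{lem:trunc}$(a)$,
\begin{equation}\label{eq:onB}
\psi_{n_\ell}(g)\geq(1-\delta^2/2)M_{n_\ell}\geq\tfrac78.
\end{equation}
Together with Claim \ref{cl:cheb}, this proves the last assertion. Next, Lemma \ref{lem:trunc}$(b)$ and the choice of $\ell$ give
\begin{align*}
\psi_{n_{\ell+1}}(g)&\geq(1-\delta^2/2)M_{n_\ell}-(M_{n_{\ell+1}}-M_{n_\ell})\\
&>(2-\delta^2/2)a_\ell-2(1-\delta^2)a_\ell=\tfrac32\delta^2a_\ell>\tfrac34\delta^22^\ell.
\end{align*}
The choice of $\ell$ also gives $E_{n_j}<a_j\leq2^j$ for every $j>\ell$. Splitting the sum that defines $\Delta_{n_{\ell+1}}$ into the ranges $n_j<k\leq n_{j+1}$, we obtain
\[
\Delta_{n_{\ell+1}}\leq\sum_{j\geq\ell+1}\frac{E_{n_{j+1}}^2}{n_j}\leq\sum_{j\geq\ell+1}\frac{4^{j+1}}{n_j}\leq\frac{32\cdot4^\ell}{n_{\ell+1}}.
\]
Now apply Claim \ref{cl:cheb} with $n=n_{\ell+1}$ and $c=\frac34\delta^22^\ell$, noting that $32\cdot\frac{16}9<64$.
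\end{proof}

Fix $0<\epsilon<1$. Apply Proposition \ref{prop:scales} with
\[
n_0=\max\{16,\lceil1/\epsilon\rceil\}\qquad\text{and}\qquad n_{j+1}=2^{n_j^3},
\]
and let $B_\epsilon$ be the resulting Bohr neighborhood. Its radius lies between $\frac1{L+2}$ and $\frac12$. Its dimension $n=n_\ell$ is at least each of $16$, $2\ell+5$, and $1/\epsilon$. Since $3\log n\leq n$,
\begin{equation}\label{eq:growth}
64(\ell+2)^4(2\ell+5)^{2n^2}\epsilon\inv\leq n^{2n^2+7}\leq n^{3n^2}\leq2^{n^3}=n_{\ell+1}.
\end{equation}
So by Fact \ref{fact:size},
\[
\BD(B_\epsilon\backslash AA\inv)\leq\epsilon(2\ell+5)^{-2n^2}\leq\epsilon\BD(B_\epsilon).
\]
If $\epsilon$ is small enough then $E_\infty-E_{n_0}<\frac78$, and the left side is $0$.

It remains to bound $n$. Let $h=\log^*(1/\epsilon)\geq1$. Then $16\leq n_0\leq\tow(h+2)$, so $n_0^4\leq2^{n_0}\leq\tow(h+3)$. Also $n_{j+1}^4=2^{4n_j^3}\leq2^{n_j^4}$. By induction,
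\begin{equation}\label{eq:height}
n_j\leq n_j^4\leq\tow(j+h+3)\quad\text{for all }j\geq0.
\end{equation}
Since $\ell\leq L$, Theorem \ref{thm:tower} follows.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix $0<\alpha\leq\frac14$ and $0<\epsilon<\frac1{12}$. In each construction below, $B=\tau\inv(U)$ denotes a Bohr$_0$ set of dimension $n$ with $|B\backslash AA\inv|\leq\epsilon|B|$. Note that $\ker\tau\seq B$.\medskip

\noindent\textbf{Part $(a)$.} Let $s=\lfloor1/(2\alpha)\rfloor$ and let $m$ be the largest integer less than $1/(2\epsilon)$. Then $s\geq2$, $s\geq1/(3\alpha)$, and $m\geq5/(12\epsilon)$. Let $T=\Alt(2s^2)$ and $G=T\wr(\Z/m\Z)$, with base $N=T^m$. Put $S=\{1,\ldots,s\}$ and
\[
C=\{(x_1,\ldots,x_m)\in N:x_1(1)\in S\}.
\]
Then $|C|/|N|=1/(2s)\geq\alpha$. By Lemma \ref{lem:patch}, there is $A\seq G$ with $|A|\geq\alpha|G|$ and $AA\inv\cap N\seq CC\inv$.

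If $x\in CC\inv$ then $x_1(S)\cap S\neq\emptyset$. By a union bound, the proportion of $x\in N$ with this property is at most $s^2/(2s^2)=\frac12$. Hence
\[
|N\backslash AA\inv|\geq|G|/(2m)>\epsilon|B|,
\]
and so $N\not\seq B$. By Fact \ref{fact:groups}$(a)$, $\tau$ is faithful on $N$. Using disjoint $3$-cycles, we see that $N$ contains an elementary abelian $3$-group of rank $m\lfloor2s^2/3\rfloor\geq ms^2/2$. By Fact \ref{fact:groups}$(b)$,
\[
n\geq\frac{ms^2}2\geq\frac5{216\alpha^2\epsilon}\geq\frac1{50\alpha^2\epsilon}.
\]

\noindent\textbf{Part $(b)$.} Let $k=\lfloor\log(1/\alpha)\rfloor$ and let $m\geq1$ be the largest integer less than $1/(12\epsilon)$. Let $T=\Alt(5)$, and define
\[
G_0=\Z/m\Z,\qquad G_{i+1}=T\wr G_i,\qquad G=G_k.
\]
Let $N_i$ be the kernel of the natural map $G\to G_i$, so that $N_0\supset N_1\supset\cdots\supset N_k=\{1\}$. For $i<k$, the quotient $N_i/N_{i+1}$ is the base of $G_{i+1}$. Projecting to one coordinate gives a surjective homomorphism $p_i\colon N_i\to T$ which is trivial on $N_{i+1}$.

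Let $D\leq T$ be a dihedral subgroup of order $10$, and let $D'\leq D$ have order $5$. Put $H_i=p_i\inv(D)$ and $C_i=p_i\inv(D')$. Then $C_i$ is a subgroup of index $2$ in $H_i$, and $|H_i\backslash C_i|=|N_i|/12$. By Lemma \ref{lem:patch}, there is $A\seq G$ such that $|A|\geq2^{-k}|G|\geq\alpha|G|$ and
\begin{equation}\label{eq:miss}
|N_i\backslash AA\inv|\geq|N_i|/12\quad\text{for all }0\leq i<k.
\end{equation}
We now show that $G$ has almost no Bohr neighborhoods other than the subgroups $N_i$.

\begin{claim}\label{cl:rigid}
Let $\tau$ be a unitary representation of $G$ of finite dimension which is nontrivial on $N_0$, and let $0<\delta\leq1$. Then $B(\tau,\delta)=\ker\tau=N_j$ for some $1\leq j\leq k$.
\end{claim}
\begin{proof}
Let $j\geq1$ be least such that $N_j\seq\ker\tau$, and view $\tau$ as a representation of $G_j$. It is nontrivial on the base, and hence faithful on the base by Fact \ref{fact:groups}$(a)$. Fix $x\in G_j\backslash\{1\}$. It suffices to prove that $\|\tau(x)-I\|\geq1$.

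We first find $t$ in the base such that $c=xtx\inv t\inv$ has order $2$ or $3$. Suppose $x$ is outside the base, and let $t$ be an involution supported on a single coordinate. Then $xtx\inv$ is an involution supported on a different coordinate, so $c$ has order $2$. Now suppose $x$ is in the base, and let $y\in T$ be a nontrivial coordinate of $x$. We choose $t$ supported on that coordinate. If $y$ has order $2$ or $3$, then it lies in a copy of $\Alt(4)$. This group has trivial center and commutator subgroup $(\Z/2\Z)^2$, so we can make $c$ an involution. Otherwise we may relabel so that $y=(1\,2\,3\,4\,5)$. Taking $t=(1\,2\,3)$ gives $c=(2\,3\,4)(1\,3\,2)=(1\,4\,2)$.

Since $c$ lies in the base, $\tau(c)$ has order $2$ or $3$. So it has a unit eigenvector $w$ with $\operatorname{Re}\langle\tau(c)w,w\rangle\leq-\frac12$. In other words, $\tau(c)$ moves $w$ through a Euclidean angle of at least $2\pi/3$. If $\|\tau(x)-I\|<1$, then each of $\tau(x)$ and $\tau(tx\inv t\inv)$ moves every unit vector through an angle less than $\pi/3$. Their product is $\tau(c)$, which contradicts the triangle inequality for angles.
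\end{proof}

Suppose $B=B(\tau,\delta)$ with $\delta\leq1$. By \eqref{eq:miss}, $|N_0\backslash AA\inv|\geq|G|/(12m)>\epsilon|B|$, so $\tau$ is nontrivial on $N_0$. By Claim \ref{cl:rigid}, $B=\ker\tau=N_j$ for some $j$. Since $\epsilon<\frac1{12}$, \eqref{eq:miss} forces $j=k$. So $\tau$ is faithful. The base of $G_k$ contains an elementary abelian $2$-group of rank $|G_{k-1}|$, and therefore $n\geq|G_{k-1}|$.

We have $|G_0|=m$ and $|G_{i+1}|\geq2^{|G_i|}$. Let $h=\log^*(1/\epsilon)$. If $h\leq4$, then $|G_{k-1}|\geq\tow(k-1)\geq\tow(k+h-5)$. If $h\geq5$, then
\[
m\geq\frac1{24\epsilon}>\frac{\tow(h-1)}{24}\geq\tow(h-2),
\]
so $|G_{k-1}|\geq\tow(k+h-3)$. In both cases $n\geq\tow(k+h-5)$.\medskip

\noindent\textbf{Part $(c)$.} To handle all conjugation-invariant sets, we make the layers irreducible modules. Let $q_i=2$ for even $i$ and $q_i=3$ for odd $i$.

\begin{claim}\label{cl:solv}
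There are finite groups $G_i$ and irreducible $\F_{q_i}G_i$-modules $V_i$, for $i\geq0$, such that $G_0=\{1\}$, $G_{i+1}=V_i\rtimes G_i$, and $\dim V_{2r}\geq\tow(r)$ for all $r\geq0$.
\end{claim}
\begin{proof}
Let $V_0=\F_2$, and let $V_1=\F_3$ with $G_1=V_0$ acting by sign. Suppose $i\geq1$ and we have constructed $V_i$ so that the subgroup $V_{i-1}$ of $G_i$ acts nontrivially on it. We construct $V_{i+1}$ so that $V_i$ acts nontrivially on it and $\dim V_{i+1}\geq|V_{i-1}|$. This suffices, since $|V_{i-1}|\geq2^{\dim V_{i-1}}$.

By irreducibility, $V_{i-1}$ is a minimal normal subgroup of $G_i$. So it acts faithfully on $V_i$, and hence on the dual $V_i^*$. Since $q_{i-1}\neq q_i$, Maschke's Theorem decomposes $V_i^*$ into irreducible $V_{i-1}$-modules. Choose $\lambda\in V_i^*$ with a nonzero component in every summand. As $V_{i-1}$ is abelian, an element of $V_{i-1}$ that fixes a nonzero vector in an irreducible summand acts trivially on that summand. So $\lambda$ has trivial stabilizer in $V_{i-1}$.

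Let $K$ be an algebraic closure of $\F_{q_{i+1}}$. After fixing a primitive $q_i$-th root of unity, we may identify $V_i^*$ with the group of characters $V_i\to K^\times$. Every $KV_i$-module is a direct sum of such characters, and each character occurs in the regular module $KG_{i+1}$. So the regular module $\F_{q_{i+1}}G_{i+1}$ has a composition factor $V_{i+1}$ such that $\lambda$ occurs in $V_{i+1}\otimes K$. Then all $G_{i+1}$-conjugates of $\lambda$ occur, and there are at least $|V_{i-1}|$ of them. So $\dim V_{i+1}\geq|V_{i-1}|$. Since $\lambda\neq0$, the action of $V_i$ on $V_{i+1}$ is nontrivial.
\end{proof}

Let $r=\lfloor\log_{36}(1/(4\alpha))\rfloor\geq0$ and $G=G_{2r+1}$, which is solvable. Let $N_i$ be the kernel of $G\to G_i$. For $0\leq i\leq2r$ we have $N_i/N_{i+1}=V_i$, and conjugation by $G$ induces the given action of $G_i$ on $V_i$. Let $\chi_i\colon V_i\to\F_{q_i}^2$ be given by Lemma \ref{lem:code}, and let $C_i\leq N_i$ be the preimage of $\ker\chi_i$. Then $[N_i:C_i]\leq q_i^2$. By Lemma \ref{lem:patch}, there is $A\seq G$ such that $AA\inv\cap N_i\seq C_i$ for all $0\leq i\leq 2r$ and
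\[
|A|/|G|\geq4^{-(r+1)}9^{-r}\geq\alpha.
\]

\begin{claim}\label{cl:class}
More than $\frac16$ of each nontrivial conjugacy class of $G$ lies outside $AA\inv$.
\end{claim}
\begin{proof}
Let $x\neq1$. Then $x\in N_i\backslash N_{i+1}$ for some $0\leq i\leq2r$, so $x$ has a nonzero image $v\in V_i$. For uniformly random $g\in G$, the element $gxg\inv$ is uniform on the class of $x$. It lies in $N_i$, and its image in $V_i$ is $hv$, where $h$ is uniform on $G_i$. With probability greater than $\frac16$ we have $\chi_i(hv)\neq0$, and then $gxg\inv\in N_i\backslash C_i$.
\end{proof}

Suppose $B$ is closed under conjugation. If $B\neq\{1\}$, then Claim \ref{cl:class} gives
\begin{equation}\label{eq:twelfth}
|B\backslash AA\inv|\geq(|B|-1)/6\geq|B|/12>\epsilon|B|,
\end{equation}
a contradiction. So $B=\{1\}$ and $\tau$ is faithful. By Fact \ref{fact:groups}$(b)$, we conclude that $n\geq\dim V_{2r}\geq\tow(r)$.\qed

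\section{Discussion}\label{sec:disc}

\subsection{Conjugacy classes in quotient sets}

Our results have a consequence that does not mention representations. Call a subset $A$ of a finite group \emph{deficient} if $AA\inv$ contains at most $\frac56$ of each nontrivial conjugacy class.

\begin{corollary}
Let $0<\alpha\leq\frac14$. The largest order of a finite group with a deficient subset of density at least $\alpha$ lies between
\[
\tow\big(\lfloor\log_{36}(1/(4\alpha))\rfloor\big)\qquad\text{and}\qquad\tow\big(\lceil\log(1/\alpha)\rceil+7\big).
\]
\end{corollary}
\begin{proof}
The lower bound is Claim \ref{cl:class}. For the upper bound, let $A\seq G$ be deficient and run the proof of Theorem \ref{thm:tower} with $\epsilon=\frac1{13}$, so that $\log^*(1/\epsilon)=3$. The computation \eqref{eq:twelfth} shows that $B_\epsilon=\{1\}$. By Fact \ref{fact:size}, \eqref{eq:growth}, and \eqref{eq:height}, we get $|G|\leq n_{\ell+1}\leq\tow(L+7)$.
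\end{proof}

\subsection{Stable functions}

The proof in \cite{Con} is inspired by the arithmetic regularity lemma for stable functions in \cite{CP}. For a finite group $G$, \cite[Corollary 1.2]{CP} says that if $f\colon G\to[-1,1]$ is stable, then there is a $(\delta,n)$-Bohr neighborhood $B$ such that $f$ is \emph{$\epsilon$-regular} on every translate $X$ of $B$. By this we mean that there is $X'\seq X$ with $|X'|\geq(1-\epsilon)|X|$ and $|f(x)-f(y)|<\epsilon$ for all $x,y\in X'$. Here $n$ and $1/\delta$ are bounded in terms of $\epsilon$ and the stability parameters of $f$.

Positive definite functions with $f(1)=1$ are stable with absolute parameters, because $f(xy)$ is an inner product of a unit vector depending on $x$ with one depending on $y$ (see \cite[Fact 2.6]{CP}). For stable functions of two variables, with no group present, Conant and Terry \cite{CT} have proved regularity lemmas with efficient bounds. The next result shows that the arithmetic version behaves differently.

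\begin{proposition}
For $0<\epsilon<\frac1{12}$ there are a finite group $G$ and a positive definite function $f$ on $G$, with $f(1)=1$, having the following property. If $f$ is $\epsilon$-regular on a $(\delta,n)$-Bohr neighborhood with $\delta\leq1$, then $n\geq\tow(\lfloor1/\epsilon\rfloor-1)$.
\end{proposition}
\begin{proof}
Use the group from the proof of Theorem \ref{thm:lower}$(b)$, but with $m=1$ and $k=\lfloor1/\epsilon\rfloor$. Let $f_i$ be $1$ on $C_i$, $-1$ on $H_i\backslash C_i$, and $0$ outside $H_i$. This is a matrix coefficient of the representation induced from a sign character of $H_i$, and so it is positive definite. Let $f=\frac1k\sum_{i<k}f_i$.

Fix $j<k$. On $N_j\backslash N_{j+1}$ we have $f_i=1$ for $i<j$ and $f_i=0$ for $i>j$. So $f=j/k$ on $N_j\backslash H_j$, and $f=(j-1)/k$ on $H_j\backslash C_j$. These sets have densities $\frac56$ and $\frac1{12}$ in $N_j$. Since $1/k\geq\epsilon$, the function $f$ is not $\epsilon$-regular on $N_j$. As $N_0=G$, Claim \ref{cl:rigid} shows that $f$ can be $\epsilon$-regular on $B(\tau,\delta)$ only if $\tau$ is faithful. In that case $n\geq|G_{k-1}|\geq\tow(k-1)$.
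\end{proof}

\subsection{Popular differences and smaller errors}

Fix $0\leq\gamma<1$. Theorems \ref{thm:poly} and \ref{thm:tower} remain true with $AA\inv$ replaced by the set of popular differences
\[
\{g\in G:\mu(A\cap gA)>\gamma\alpha^2\},
\]
provided that $\alpha$ is replaced by $(1-\gamma)\alpha$ in the bounds. Indeed, after these replacements the positive definite function $\varphi/(1-\gamma)$ satisfies \eqref{eq:two}. This makes the statements in \cite[Section 4.5]{Con} quantitative.

One can also prescribe the error as an arbitrary positive function $\zeta(\delta,n)$ of the parameters, as is done in \cite{CP}. In Proposition \ref{prop:scales}, take $n_0=1$ and let $n_{j+1}$ be the least integer that is at least $8n_j$ and at least $64(j+2)^4/\zeta(\frac1{j+2},n_j)$. The result is a $(\delta,n)$-Bohr neighborhood $B$ with $n\leq n_L$, $\delta\geq\frac1{L+2}$, and $\BD(B\backslash AA\inv)\leq\zeta(\delta,n)$.

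\subsection{The remaining gap}

For Bohr$_0$ sets that are only required to be closed under conjugation, Theorems \ref{thm:tower} and \ref{thm:lower}$(a),(c)$ show that the optimal tower has height of order $\log(1/\alpha)+\log^*(1/\epsilon)$. For fixed $\epsilon<\frac1{12}$, they place the coefficient of $\log(1/\alpha)$ between $1/\log36$ and $1$. We do not know its value.

\end{document}
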